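# The integral homology of five Bianchi groups, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahm and Fuchs determined the integral homology of $\mathrm{PSL}_2(\mathcal O_{-m})$ for $m=5,6,10,13,15$. We give a short proof of their theorem in all degrees, without machine computation. Above degree one, all torsion comes from the singular graph of the orbifold. In each of the five cases this graph is the double of a forest, which we read off from seven vectors and one involution.

## 1. Introduction

Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt{-m})$ and let $\Gamma=\mathrm{PSL}_2(\mathcal O)$. Homology has integer coefficients unless stated otherwise.

**Theorem** (Rahm–Fuchs [12]). *The groups $H_q(\Gamma)$ are as follows.*

| $m$ | $q=1$ | $q=2$ | $q\ge3$ |
|---|---|---|---|
| 5 | $\mathbb Z^2\oplus(\mathbb Z/2)^2\oplus\mathbb Z/3$ | $\mathbb Z\oplus\mathbb Z/4\oplus\mathbb Z/2\oplus\mathbb Z/3$ | $(\mathbb Z/2)^q\oplus\mathbb Z/3$ |
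| 6 | $\mathbb Z^2\oplus\mathbb Z/6$ | $\mathbb Z\oplus\mathbb Z/4\oplus(\mathbb Z/2)^2\oplus\mathbb Z/3$ | $(\mathbb Z/2)^{n_q}\oplus\mathbb Z/3$ |
| 10 | $\mathbb Z^3\oplus(\mathbb Z/2)^2$ | $\mathbb Z^2\oplus\mathbb Z/4\oplus\mathbb Z/2\oplus\mathbb Z/3$ | $(\mathbb Z/2)^q\oplus\mathbb Z/3$ |
| 13 | $\mathbb Z^3\oplus(\mathbb Z/2)^2$ | $\mathbb Z^2\oplus\mathbb Z/4\oplus\mathbb Z/2\oplus(\mathbb Z/3)^2$ | $(\mathbb Z/2)^q\oplus(\mathbb Z/3)^{l_q}$ |
| 15 | $\mathbb Z^2\oplus\mathbb Z/6$ | $\mathbb Z\oplus\mathbb Z/6$ | $\mathbb Z/6$ |

*Here $(n_3,n_4,n_5)=(2,1,4)$ and $n_{q+3}=n_q+1$. Also $l_q=2$ for $q\equiv2,3\pmod 4$, and $l_q=0$ otherwise.*

### Previous work

Schwermer and Vogtmann [15] treated the Euclidean cases. The proof in [12] uses Flöge's complex, with cells and stabilizers obtained by a computer implementation of Swan's algorithm. For each $m$ it runs an equivariant spectral sequence with a nonzero $d^2$. It then resolves the extension problems by repeating the calculation with finite coefficients.

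Berkove [2] computed the integral cohomology for $m=5,6,10$, starting from Flöge's presentations [7]. Rahm's torsion subcomplex reduction [9, 10] later gave general formulas in degrees $q\ge3$. In that approach degrees $1$ and $2$ still go through the spectral sequence of a computed complex [11, §5]. General machine methods are described in [5, 14].

### What is new

The contribution is the proof. It has three simplifications.

1. One exact sequence reduces all degrees $q\ge2$, **including degree two**, to the singular graph and the first Betti number. The sequence splits, so there is no differential to compute and no extension problem (Lemma 1).
2. One formula gives the homology of the double of any finite rotation group (Lemma 2). It explains the summand $\mathbb Z/4$: the quotient map of the sphere by the Klein four-group has degree $4$.
3. One construction gives the singular graph and $H_1(\Gamma)$ in all five cases (§§3–5). We quote no fundamental domain, presentation, Betti number or count of finite subgroups of $\Gamma$.

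Several ideas are borrowed. Enlarging $\Gamma$ by reflections, and by a point reflection for $m=10,13$, goes back to Bianchi [3]. The Lorentzian model and our first five walls are standard in the study of reflective Bianchi groups; see [1]. Singular graphs of Bianchi orbifolds were drawn by Hatcher [8]. Comparison with the singular set is standard above the virtual cohomological dimension [4, Ch. X]. Our prime-by-prime treatment of $m=13$ is a small instance of Rahm's reduction.

We use basic equivariant homology [4, Ch. VII], the fact that $\Gamma$ is a non-cocompact lattice with cusp set $\mathbb P^1(\mathbb Q(\sqrt{-m}))$ [6], and general facts on polyhedra stated below. We write $C_n$ for the cyclic group of order $n$, $V=C_2\times C_2$, and $\mathbb H$ for hyperbolic $3$-space.

## 2. Two homological lemmas

The homology of a graph of groups means the homology of the associated graph of classifying spaces. If a group acts on a graph without inversions, the equivariant homology of that graph is the homology of the quotient graph of groups.

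Let $X\subset\mathbb H$ be the set of points with nontrivial stabilizer in $\Gamma$. It is a union of rotation axes. The **singular graph** is the finite graph $\Sigma=\Gamma\backslash X$, regarded as a graph of groups. We write $|\Sigma|$ for its underlying space.

For our values of $m$ the units of $\mathcal O$ are $\pm1$. A matrix in $\mathrm{SL}_2(\mathcal O)$ fixing a cusp has units as eigenvalues, so it is unipotent up to sign. Hence the next lemma applies.

**Lemma 1.** *Let $\Gamma\subset\mathrm{PSL}_2(\mathbb C)$ be a non-cocompact lattice with torsion-free cusp stabilizers, and let $k$ be the rank of $H_1(\Gamma)$. Then*
$$H_2(\Gamma)\cong H_2(\Sigma)\oplus\mathbb Z^{k-1},\qquad H_q(\Gamma)\cong H_q(\Sigma)\quad(q\ge3).$$

*Proof.* The quotient of a ball by a finite rotation group is a ball. So $M=\Gamma\backslash\mathbb H$ is the interior of a compact connected $3$-manifold whose boundary is a nonempty union of tori. Since $\Gamma$ acts freely off $X$,
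$$H_*^\Gamma(\mathbb H,X)=H_*(M,|\Sigma|).$$

The manifold $M$ is noncompact and $|\Sigma|$ is a graph. Therefore $H_q(M,|\Sigma|;A)=0$ for $q\ge3$ and every coefficient group $A$. By universal coefficients, the finitely generated group $H_2(M,|\Sigma|)$ is torsion-free, hence free.

The exact sequence of $(\mathbb H,X)$ now gives the claim for $q\ge3$, and an exact sequence
$$0\to H_2(\Sigma)\to H_2(\Gamma)\to H_2(M,|\Sigma|).$$
Thus $H_2(\Gamma)$ is the direct sum of $H_2(\Sigma)$ and a free abelian group.

Finite stabilizers do not affect rational homology. So $H_2(\Sigma)$ has rank $0$, and $\Gamma$ has the Betti numbers of $M$. The Euler characteristic of $M$ is half that of the boundary, hence zero. This gives $b_2(\Gamma)=k-1$. ∎

Let $G\subset\mathrm{SO}(3)$ be finite and nontrivial. Let $F\subset S^2$ be the set of poles of its rotations, and let $CF\subset D^3$ be the cone on $F$. The **star** of $G$ is the graph of groups $G\backslash CF$. It has a central vertex with group $G$ and one leg for each orbit of poles.

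The legs have orders $(n,n)$ for $C_n$, $(2,2,2)$ for $V$, $(2,2,3)$ for $S_3$, and $(2,3,3)$ for $A_4$. Let $\Theta(G)$ be the **double** of the star: two copies glued by the identity at the ends of the legs.

**Lemma 2.**
$$H_q(\Theta(G))\cong H_q(G)\oplus\begin{cases}\mathbb Z/|G|,&q=2,\\0,&q=3,\\H_{q-3}(G),&q\ge4.\end{cases}$$

*Proof.* Folding retracts the double onto one half. By excision, and because $CF$ and $D^3$ are contractible,
$$H_q(\Theta(G))\cong H_q(G)\oplus H_q^G(D^3,F).$$
Consider the exact sequence of the triple $(D^3,S^2,F)$:
$$H_q^G(S^2,F)\to H_q^G(D^3,F)\to H_q^G(D^3,S^2)\xrightarrow{\partial}H_{q-1}^G(S^2,F).$$

As $G$ preserves orientation, $H_q^G(D^3,S^2)=H_{q-3}(G)$. As $G$ acts freely on $S^2\setminus F$, we have $H_q^G(S^2,F)=H_q(S^2/G,F/G)$. The latter is $\mathbb Z$ for $q=2$ and zero for $q\ge3$. This proves the claim for $q\ge4$.

For $q=3$, the map $\partial:\mathbb Z\to\mathbb Z$ sends the fundamental class of $D^3$ to the image of $[S^2]$ in $S^2/G$. It is therefore multiplication by $|G|$. Its kernel and cokernel give the cases $q=3$ and $q=2$. ∎

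**Corollary 3.** *The homology of $\Theta(G)$ in degrees $q\ge 2$ is:*

| $G$ | $q=2$ | $q\ge3$ |
|---|---|---|
| $C_n$ | $\mathbb Z/n$ | $\mathbb Z/n$ |
| $V$ | $\mathbb Z/4\oplus\mathbb Z/2$ | $(\mathbb Z/2)^q$ |
| $A_4$ | $\mathbb Z/12\oplus\mathbb Z/2$ | $(\mathbb Z/2)^{n_q-1}\oplus\mathbb Z/3$ |

*Proof.* The first row is immediate. It also gives the $3$-part of the last row, since $A_4\to C_3$ is an isomorphism on $3$-local homology.

For $G=V$ or $A_4$ and $q>0$, the $2$-part of $H_q(G)$ is elementary abelian, by Künneth and transfer. Let $\rho_q$ be its rank, put $\rho_0=0$, and let $\mu_q=\dim H^q(G;\mathbb F_2)$. Universal coefficients give $\mu_q=\rho_q+\rho_{q-1}$ for $q\ge1$. Hence
$$\rho_2=\mu_2-\mu_1,\qquad \rho_q+\rho_{q-3}=\mu_q-\mu_{q-1}+\mu_{q-2}\quad(q\ge3).$$
For $V$ we have $\mu_q=q+1$, so these numbers are $1$ and $q$.

For $A_4$ we have $H^*(A_4;\mathbb F_2)=\mathbb F_2[x,y]^{C_3}$. Diagonalizing over $\mathbb F_4$ shows that $\mu_q$ counts the pairs $i,j\ge0$ with $i+j=q$ and $i\equiv j\pmod3$. Thus $(\mu_1,\mu_2,\mu_3)=(0,1,2)$ and $\mu_{q+3}=\mu_q+1$. The two numbers are then $1$ and $n_q-1$. ∎

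## 3. A polyhedron with an involution

### The model

On vectors $e=(\alpha,\beta,\gamma)\in\mathbb R\times\mathbb C\times\mathbb R$ use the Lorentzian form
$$\langle e_1,e_2\rangle=\alpha_1\gamma_2+\gamma_1\alpha_2-2\operatorname{Re}(\beta_1\bar\beta_2).$$
The point $(z,h)$ of upper half-space corresponds to the ray through $(1,z,|z|^2+h^2)$.

A **wall** is a vector $e$ with $\langle e,e\rangle=-2$. It defines the half-space $\langle e,\cdot\rangle\ge0$. For $\alpha>0$ this is the exterior of the hemisphere with centre $\beta/\alpha$ and radius $1/\alpha$. The reflection $f\mapsto f+\langle f,e\rangle e$ acts on the boundary by
$$R_e(z)=\frac{\beta\bar z-\gamma}{\alpha\bar z-\bar\beta}.\tag{1}$$
If instead $\langle e,e\rangle=2$ and $\alpha>0$, then (1) is the point reflection $f\mapsto\langle f,e\rangle e-f$ of $\mathbb H$.

We use the following standard facts [16, Ch. I], [13]. Take finitely many walls that span the vector space and have pairwise products in $\{0,1\}\cup[2,\infty)$. Suppose that the intersection $P$ of their half-spaces has nonempty interior.

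* The reflections generate a discrete group $W$, and each $W$-orbit meets $P$ exactly once. The stabilizer of a point of $P$ is generated by the reflections in the walls through it.
* The edges of $P$ correspond to the pairs of walls with product $0$ or $1$. The angles are $\pi/2$ and $\pi/3$, and we say the edge has **order** $2$ or $3$. The finite vertices correspond to the triples of walls that generate finite groups.
* Two mutually orthogonal pairs of walls, each pair with product $2$, meet at an ideal vertex.
* If $P$ has a vertex and every edge joins two vertices, finite or ideal, then $P$ has finite volume. In that case every parabolic fixed point of $W$ is $W$-equivalent to an ideal vertex of $P$.

### The walls

Put $s=\sqrt m$. For every $m$ take
$$a=(0,-1,0),\quad b=(0,1,1),\quad c=(1,0,-1),\quad u=(0,-i,0),\quad v=(0,i,s).$$
These cut out the region outside the unit hemisphere and above the rectangle $0\le\operatorname{Re}z\le\frac12$, $0\le\operatorname{Im}z\le\frac s2$. Their nonzero mutual products are
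$$\langle a,b\rangle=\langle u,v\rangle=2,\qquad\langle b,c\rangle=1,\qquad\langle c,v\rangle=s.$$
Table 1 defines two more walls $d,w$ and gives their products with these five. In every case $\langle d,w\rangle=0$.

**Table 1.**

| $m$ | wall | $a$ | $b$ | $c$ | $u$ | $v$ |
|---|---|---|---|---|---|---|
| 5, 13 | $d=(2,\ is,\ \frac{m-1}2)$ | $0$ | $2$ | $\frac{m-5}2$ | $2s$ | $0$ |
| 5, 13 | $w=(2s,\ s+(m-1)i,\ \frac{m-1}2s)$ | $2s$ | $0$ | $\frac{m-5}2s$ | $2m-2$ | $2$ |
| 6, 10 | $d=(2,\ 1+is,\ \frac m2)$ | $2$ | $0$ | $\frac{m-4}2$ | $2s$ | $0$ |
| 6, 10 | $w=(2s,\ (m-1)i,\ \frac{m-2}2s)$ | $0$ | $2s$ | $\frac{m-6}2s$ | $2m-2$ | $2$ |
| 15 | $d=(1,\ \frac{1+is}2,\ 3)$ | $1$ | $0$ | $2$ | $s$ | $0$ |
| 15 | $w=(s,\ 4i,\ s)$ | $0$ | $s$ | $0$ | $8$ | $7$ |

Next we define an involution $\sigma$ and write $e'=\sigma e$. Note that $\langle e',f'\rangle=\langle e,f\rangle$ and $\langle e,f'\rangle=\langle e',f\rangle$.

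**For $m=5,6$,** let $\sigma=R_v$. It fixes $a,b,d$. For $e,f\in\{c,u,w\}$,
$$\langle e,f'\rangle=\langle e,f\rangle+\langle e,v\rangle\langle f,v\rangle\ge2,$$
with equality for $e=f=u$ and for $e=f=w$.

**For $m=10,13$,** let $\sigma$ be the point reflection $R_o$, where $o=(3,\,1+is,\,\frac{m+2}3)$. The products of $o$ with $a,b,c,d,u,v,w$ are
$$2,\quad 1,\quad \tfrac{m-7}3,\quad \tfrac{m-7}3,\quad 2s,\quad s,\quad 2s,$$
and $\langle e,f'\rangle=\langle e,o\rangle\langle f,o\rangle-\langle e,f\rangle$. For $m=10$ we have $d=c'$, so we drop the name $d$. Up to interchanging $e$ and $f$, the only values of $\langle e,f'\rangle$ below $2$ are
$$\begin{aligned}m=10:&\quad\langle a,b'\rangle=\langle b,c'\rangle=\langle b,w'\rangle=\langle c,v'\rangle=\langle c,w'\rangle=0;\\ m=13:&\quad\langle a,b'\rangle=\langle b,d'\rangle=\langle c,d'\rangle=\langle c,w'\rangle=0,\quad\langle b,c'\rangle=1.\end{aligned}$$

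**For $m=15$,** let $\sigma(z)=\frac{1+is}2-z$. Then $a'=b$, $c'=d$ and $u'=v$. The only new wall is $w'=(s,\frac{s+7i}2,s)$, and $\langle w,w'\rangle=2$.

Call $a,b,c,d$ and their $\sigma$-images **red**. Call $u,v,w$ and their $\sigma$-images **blue**, except that $v$ is omitted when $m=5,6$. Let $P$ be the polyhedron cut out by the red and blue walls, and let $W$ be its reflection group. Then $\sigma P=P$.

The interior of $P$ is nonempty. It contains $o$ for $m=10,13$, and points high above the rectangle otherwise. So the facts above apply. The products also show:

> No blue wall is fixed by $\sigma$. Distinct blue faces are disjoint in $\mathbb H$. Blue faces meet red faces only at right angles.

### The edges

An edge or finite vertex is **red** if all its walls are red, and we name it by those walls. Table 2 records, up to $\sigma$, the incidences given by the products equal to $0$ or $1$.

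For each blue face it lists the neighbouring faces in cyclic order, with ideal vertices inserted. An entry $ac_2(u,p)$ means that the edge $ac$ has order $2$, with one end on the blue face $u$ and the other at the red vertex $p$.

**Table 2.**

| $m$ | blue faces | red vertices | red edges |
|---|---|---|---|
| 5 | $u:(a,c,b,\infty)$; $w:(b,c,d,\kappa)$ | $p=acd$ | $ac_2(u,p)$, $cd_2(w,p)$, $ad_2(p,p')$, $bc_3(u,w)$ |
| 6 | $u:(a,c,b,\infty)$; $w:(a,c,d,\kappa)$ | $p=bcd$ | $bc_3(u,p)$, $cd_3(w,p)$, $bd_2(p,p')$, $ac_2(u,w)$ |
| 10 | $u:(a,c,b,\infty)$; $v:(b,c',\kappa,a,\infty)$; $w:(a,b',c',\kappa)$ | $p=ab'c$ | $ac_2(u,p)$, $ab'_2(w,p)$, $b'c_2(v',p)$, $bc_3(u,w')$ |
| 13 | $u:(a,c,b,\infty)$; $v:(a,d,\kappa,b,\infty)$; $w:(b,c',d,\kappa)$ | $p=ab'd$, $p_1=ab'c$, $p_2=b'c'd$ | $ad_2(v,p)$, $ab'_2(p,p_1)$, $b'd_2(p,p_2)$, $ac_2(u,p_1)$, $b'c_3(w',p_1)$, $c'd_2(w,p_2)$, $b'c'_3(u',p_2)$ |
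| 15 | $u:(a,c,b,\infty)$; $w:(c,a,d,\kappa)$ | none | $ac_2(u,w)$, $bc_3(u,w')$ |

The vertex $\infty$ lies on $a$, $b$ and the two vertical blue walls. For $m=5,6,10,13,15$ respectively, the ideal vertex $\kappa$ is
$$\tfrac{1+is}2,\qquad\tfrac{is}2,\qquad\tfrac{is}2,\qquad\tfrac{1+is}2,\qquad\tfrac{1+is}4.$$
It lies on the two red walls next to it in the table. Its blue walls are $v,w$ for $m=10,13$, and $w,w'$ otherwise.

Every edge is red or is a side of a blue face. So Table 2 exhibits both ends of every edge. Hence **$P$ has finite volume, and its ideal vertices are $\infty$, $\kappa$ and their $\sigma$-images.**

## 4. From the polyhedron to $\Gamma$

Let $B$ be the discrete group of all maps $z\mapsto g(z)$ and $z\mapsto g(\bar z)$ with $g\in\mathrm{GL}_2(\mathcal O)$. It has two characters with values $\pm1$, namely $\det g$ and the orientation sign. Their common kernel is $\Gamma$. Let $\chi$ be their product and put $\Delta=\ker\chi$. Then $\Gamma$ is the orientation-preserving subgroup of $\Delta$.

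For $a,b,c,d$, the matrix in (1) has entries in $\mathcal O$ and determinant $-1$. For $u,v,w$, multiplying it by $i$ gives a matrix over $\mathcal O$ of determinant $1$. The formulas for $\sigma$ likewise give $\sigma\in B$ and $\chi(\sigma)=-1$. Thus $W\subset B$, and $\chi$ is $+1$ on red reflections and $-1$ on blue ones.

**Lemma 4.** $B=W\rtimes\langle\sigma\rangle$.

*Proof.* Since $\sigma$ is a nontrivial symmetry of $P$, it normalizes $W$ and does not lie in $W$. Let $B_0=W\rtimes\langle\sigma\rangle\subset B$.

The stabilizer $B_\infty$ consists of the maps $\pm z+\lambda$ and $\pm\bar z+\lambda$ with $\lambda\in\mathcal O$. It is generated by $R_a,R_b,R_u,R_v$, together with $\sigma$ when $m=15$. So $B_\infty\subset B_0$.

Let $g\in B$. As $P$ has finite volume, $W$ has finite index in $B$, so $g\infty$ is a parabolic fixed point of $W$. It is therefore $B_0$-equivalent to $\infty$ or to $\kappa$.

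Every point of $B\cdot\infty$ is a ratio of two elements generating the unit ideal. But the ideal $(2\kappa,2)$ has norm $2$, and it is not principal because $\mathcal O$ has no element of norm $2$. So $\kappa\notin B\cdot\infty$. Hence $g\in B_0B_\infty=B_0$. ∎

Since $\chi(\sigma)=-1$, the group $\Delta$ permutes the $W$-translates of $P$ simply transitively. So $P$ is a fundamental polyhedron for $\Delta$. A red face $r$ is paired with itself by $R_r$. A blue face $e$ is paired with $e'$ by $t_e=\sigma R_e$, and $t_{e'}=t_e^{-1}$.

By Poincaré's theorem [13], the face pairings generate $\Delta$, and the face and edge relations are defining relations. Taking one generator $t_e$ for each blue pair $\{e,e'\}$, these are
$$R_r^2=1,\qquad (R_{r_1}R_{r_2})^n=1,\qquad t_eR_r=R_{r'}t_e.\tag{2}$$
The second relation is imposed for each red edge $r_1r_2$ of order $n$, and the third for each red neighbour $r$ of $e$.

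Let $Y$ be the union of the red edges listed in Table 2, labelled by their stabilizers in $\Gamma$. For $m=5,6$, include only the half of the edge $(p,p')$ that runs from $p$ to the midpoint.

**Lemma 5.** *The stabilizer $\Gamma_x$ of a point $x\in P$ is the rotation subgroup of the group generated by the red reflections through $x$. The singular graph $\Sigma$ is the double of the forest $Y$ along its free ends.*

*Proof.* An element of $\Delta$ has the form $g$ with $g\in W$ and $\chi(g)=1$, or $\sigma g$ with $g\in W$ and $\chi(g)=-1$. Suppose it carries $x\in P$ into $P$. Then $gx\in P$, so $g$ fixes $x$.

At most one blue wall passes through $x$, and its reflection commutes with the red reflections through $x$. So in the first case $g$ is a product of these red reflections. In the second case $x$ lies on a blue face $e$ and is moved to $\sigma x$, on the disjoint face $e'$. This proves the first claim.

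It follows that $X\cap P$ is the union $Y\cup\sigma Y$ of all red edges. Each of its points is fixed by a reflection in $\Delta$, so its $\Gamma$-orbit equals its $\Delta$-orbit. Hence $|\Sigma|$ is obtained from $Y\cup\sigma Y$ by identifying each end $x$ on a blue face with $\sigma x$. The two halves are otherwise disjoint, apart from the common midpoint when $m=5,6$. So $|\Sigma|$ is the double of the underlying forest.

It remains to check the gluing of the groups. Suppose $m\ne15$. An end $x\in e$ is glued by $t_e\in\Gamma$. Since $R_e$ centralizes $\Gamma_x$, this gluing is conjugation by $\sigma$. For $m=5,6$, the stabilizer of the common midpoint is centralized by $\sigma$. Thus all gluings are restrictions of a single isomorphism $Y\to\sigma Y$ of graphs of groups, as required.

For $m=15$ the map $t_e$ reverses orientation, and we glue by $t_eR_r$, with $r$ a red wall through $x$. All groups on $Y$ are then cyclic. The same argument applies, the single isomorphism being conjugation by $\sigma$ followed by inversion. ∎

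## 5. Proof of the theorem

### Degree one

We compute $H_1(\Gamma)$ from the double cover of the presentation complex of (2) that corresponds to $\Gamma$. It has two vertices, $+$ and $-$.

Write $r$ for the lift of $R_r$ from $+$ to $-$. The relation $R_r^2=1$ makes the other lift equal to $-r$. Write $t_e^\pm$ for the lift of $t_e$ starting at $\pm$. Collapse the edge $c$, and put
$$\delta(r)=r'-r\quad(m\ne15),\qquad\delta(r)=r'+r\quad(m=15).$$
The sign differs because $t_e$ interchanges the two vertices exactly when $m=15$. The abelianized relations are
$$c=0,\qquad n(r_1-r_2)=0,\qquad t_e^+-t_e^-=\delta(r).$$

Eliminating each $t_e^-$ leaves $t_e^+$ free. So $H_1(\Gamma)=\mathbb Z^k\oplus T$, where $k$ is the number of blue pairs:
$$k=2,\,2,\,3,\,3,\,2\qquad\text{for }m=5,\,6,\,10,\,13,\,15.$$
The group $T$ is generated by the red walls. Its relations are $c=0$, the red edge relations, and the condition that $\delta(r)$ be constant on the neighbours of each blue face.

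The neighbour lists in Table 2 overlap, so $\delta(r)$ takes one value $\delta$ on all walls in these lists. Up to $\sigma$, the lists contain every red wall. For $m\ne15$ we have $\delta(r')=-\delta(r)$, and the lists contain some wall together with its image. So for $m\neq15$ the constancy condition says exactly that
$$2\delta=0,\qquad r'=r+\delta\quad\text{for every red }r.$$
The $\sigma$-image of an edge then gives the same relation as the edge itself. We now read off $T$.

* **$m=5$.** Here $\delta=0$, since $a'=a$. The relations reduce to $2a=2d=3b=0$. So $T=(\mathbb Z/2)^2\oplus\mathbb Z/3$.
* **$m=6$.** Again $\delta=0$, and $2a=3b=3d=2(b-d)=0$. So $b=d$ and $T=\mathbb Z/6$.
* **$m=10$.** The generators are $a,b,\delta$. The edges of order $2$ give $2a=2b=0$, and the edge of order $3$ gives $3b=0$. So $T=(\mathbb Z/2)^2$, generated by $a,\delta$.
* **$m=13$.** The generators are $a,b,d,\delta$. The edges of order $2$ give $2a=2b=2d=0$. Those of order $3$ give $3b=3(b+\delta)=0$. So $b=\delta=0$ and $T=(\mathbb Z/2)^2$.
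* **$m=15$.** The constancy condition says $d=a+b$. The edge relations $2a=3b=2(b-d)=3(a-d)=0$ then reduce to $2a=3b=0$. So $T=\mathbb Z/6$.

This proves the column $q=1$.

### Degrees at least two

By Lemma 1 and the values of $k$, it remains to find $H_q(\Sigma)$ for $q\ge2$. For $m\ne13$, Table 2 shows that $Y$ consists of two stars, an arc of order $n$ being the star of $C_n$. Lemma 5 gives
$$\Sigma=\begin{cases}\Theta(V)\sqcup\Theta(C_3),&m=5,10,\\ \Theta(A_4)\sqcup\Theta(C_2),&m=6,\\ \Theta(C_2)\sqcup\Theta(C_3),&m=15.\end{cases}$$
Corollary 3 now gives these four rows of the theorem.

For $m=13$, the tree $Y$ has a central vertex $p$ with group $V$. It has one free leg, and is joined by edges of order $2$ to the vertices $p_1,p_2$, which have group $S_3$. Each $p_j$ has two free legs, of orders $2$ and $3$.

In degrees $q\ge2$ the homology of $\Sigma$ is finite and has only $2$- and $3$-torsion. We treat the two primes separately, using the Mayer–Vietoris sequence
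$$\cdots\to\bigoplus_{\text{edges }y}H_q(\Gamma_y)\to\bigoplus_{\text{vertices }x}H_q(\Gamma_x)\to H_q(\Sigma)\to\bigoplus_{\text{edges }y}H_{q-1}(\Gamma_y)\to\cdots.$$

**At $2$.** Replace each $S_3$ by its quotient $C_2$, and each $C_3$ by the trivial group. These quotient maps are compatible with the edge inclusions and are isomorphisms on $2$-local homology. By the five lemma they preserve the $2$-local homology of $\Sigma$.

Deleting the edges with trivial group does not affect degrees $q\ge2$. What remains is a subdivision of $\Theta(V)$. So the $2$-part is $\mathbb Z/4\oplus\mathbb Z/2$ for $q=2$, and $(\mathbb Z/2)^q$ for $q\ge3$.

**At $3$.** In positive degrees only the two edges of order $3$ and their four endpoints contribute to the sums. Each of these edges gives the diagonal map
$$H_j(C_3)\to H_j(S_3)_{(3)}\oplus H_j(S_3)_{(3)}.$$
Both sides vanish for even $j>0$. The group $H_j(S_3)_{(3)}$ is the group of coinvariants of $H_j(C_3)$ under inversion, and inversion acts on $H_{2i-1}(C_3)=\mathbb Z/3$ by $(-1)^i$.

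So the map is $\mathbb Z/3\to0$ for $j\equiv1\pmod4$. For $j\equiv3\pmod4$ it is injective with cokernel $\mathbb Z/3$. Each of the two edges therefore contributes $\mathbb Z/3$ to $H_q(\Sigma)$ when $q\equiv2,3\pmod 4$, and nothing in the other degrees $q\ge2$. The $3$-part is $(\mathbb Z/3)^{l_q}$.

This gives the row $m=13$ and completes the proof. ∎
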